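\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vm}{v_{\max}}

\title{Dividing Conflicting Items Almost Equally:\\ A Vertex-Weighted Hajnal--Szemer\'edi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how evenly indivisible goods can be divided when a graph lists the pairs of goods that may not share a bundle. The Hajnal--Szemer\'edi theorem gives bundles of nearly equal \emph{size} as soon as the number $n$ of agents exceeds the maximum degree $\Delta$. When goods have different values, EF1 can fail at this threshold, and the known guarantees there lose a constant factor. We prove a weighted theorem at the same threshold whose error is only \emph{additive}. For identical additive valuations and every $n>\Delta$, there is a complete allocation in which each bundle is worth between $\mu-2\vm$ and $\mu+(5+3\log_2 n)\vm$, where $\mu$ is the proportional share and $\vm$ is the largest value of a good. The condition $n>\Delta$ is necessary, and the error on the lower side is within a factor of two of optimal. In particular, a complete allocation that is proportional up to two goods always exists. The error on the upper side becomes $O(\vm)$ when $n\ge(1+\varepsilon)\Delta$ for a fixed $\varepsilon>0$. The same bounds hold for the costs of chores.
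\end{abstract}

\section{Introduction}

How much fairness do we give up when some items cannot go together? Overlapping shifts cannot be worked by one employee, and clashing courses cannot be taken by one student. Such restrictions are described by a \emph{conflict graph} on the items, in which every bundle must be an independent set~\cite{Chiarelli,HH22,Kumar}. Without conflicts, one can always achieve \emph{envy-freeness up to one good} (EF1)~\cite{Budish,Lipton}. With conflicts, Igarashi, Manurangsi and Yoneda~\cite{IMY} proved that two agents with monotone valuations have a maximal EF1 allocation on every graph. They also showed that this fails for more agents. For $n\ge4$ agents it fails even when the valuations are identical and additive and the maximum degree is only $\Delta=n-1$.

These counterexamples lie exactly at the threshold of a classical theorem. The condition $n>\Delta$ guarantees that all goods can be allocated, and Hajnal and Szemer\'edi~\cite{HS70} proved that the bundles can then be chosen to differ in size by at most one. Igarashi et al.\ point to this theorem in proposing the study of bounded-degree graphs. What remains of it when goods have different values?

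Write $\mu$ for the total value divided by $n$, and $\vm$ for the largest value of a good. At $n=\Delta+1$, the general guarantees that we know of lose a constant factor. Pemmaraju and Srinivasan~\cite{PS08} give each agent $(1-1/e)\mu$ minus a deviation term. Barman and Viswanathan~\cite{BV26} obtain EF1 up to a factor of $2$. Stronger guarantees use more agents: Haviv~\cite{Haviv} obtains EF1 for $n\ge3\Delta-1$. In the known counterexamples, however, the bundles that matter hold only a few goods. This leaves open whether conflicts can cost an agent a fixed fraction of her share, or only a few goods.

\paragraph{Our contributions.}
We show that they cost only a few goods. Throughout, the agents have identical additive valuations.
\begin{enumerate}
\item \textbf{Proportionality}: Whenever $n>\Delta$, there is a complete allocation in which every agent receives at least $\mu-2(1-1/n)\vm$ (Theorem~\ref{thm:lower}). The error is bounded by $2\vm$ regardless of the number of agents, the number of goods and the graph. Half of this error is unavoidable even without conflicts. As a consequence, a complete allocation that is proportional up to two goods exists.

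\item \textbf{Envy}: Whenever $n>\Delta$, there is a complete allocation in which every bundle is worth at least $\mu-2\vm$ and the $j$-th most valuable bundle is worth at most
\[
\mu+\Bigl(5+3\log_2\frac{n}{\max\{j,\,n-\Delta\}}\Bigr)\vm
\]
(Theorem~\ref{thm:main}). Thus all envy is $O(\vm\log n)$. It is $O(\vm\log(1+1/\varepsilon))$ if $n\ge(1+\varepsilon)\Delta$ with $0<\varepsilon\le 1$. For fixed $n$, such an allocation can be computed in polynomial time, up to an arbitrarily small additional error.

\item \textbf{Limits and Chores}: No additive bound of this kind holds for $n=\Delta$, and envy at most $\vm$ cannot be guaranteed for $n=\Delta+1$. Our two-sided bound also applies to chores.
\end{enumerate}
The proofs are self-contained and do not use the Hajnal--Szemer\'edi theorem. We do not know whether the logarithm is needed, and our method does not cover non-identical valuations.

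\paragraph{Related work.}
Chiarelli et al.~\cite{Chiarelli} introduced conflict graphs into fair division. Hummel and Hetland~\cite{HH22} studied complete allocations and observed that EF1 may fail for $n=\Delta+1$. Maximal allocations were studied in~\cite{Kumar,IMY,Equbal}, and Markakis and Samaris~\cite{MS26} treat instances with few goods.

The closest work concerns colorings of vertex-weighted graphs. For $n=\Delta+1$ and $\vm\le1$, the bound of Pemmaraju and Srinivasan~\cite{PS08} is $(1-1/e)\mu-5\sqrt{n\mu\log n}$; Theorem~\ref{thm:lower} raises it to $\mu-2$. Barman and Viswanathan~\cite{BV26} show that, for odd $\Delta\ge3$ and $n<3\Delta/2$, EF1 cannot in general be approximated within a factor below $\sqrt2$. For small goods, meaning $\vm\le\varepsilon\mu$, they obtain a factor of $1+O(\varepsilon)$ when $n\ge(\Delta+1)/\varepsilon$, or when $n\ge\max\{\chi(G)/\varepsilon,2\Delta\}$. For such goods, Theorem~\ref{thm:main} gives a factor of $1+O(\varepsilon)$ already for $n\ge1.01\Delta$, and $1+O(\varepsilon\log n)$ for $n=\Delta+1$.

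Our arguments build on the proofs of the Hajnal--Szemer\'edi theorem by Kierstead and Kostochka~\cite{KK08} and by Kierstead, Kostochka, Mydlarz and Szemer\'edi~\cite{KKMS}. From them we take the induction on a part of smaller degree, and the count of ``solo'' neighbors that Lemma~\ref{lem:solo} extends to weights. The lexicographic search in Lemma~\ref{lem:rebalance} is in the style of Haxell~\cite{Haxell} and of Asadpour, Feige and Saberi~\cite{AFS}. DeBiasio~\cite{DeBiasio} recently gave a different short proof of the unweighted theorem.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem instance.}
There are $n$ agents and a set $M$ of $m$ goods. The conflict graph $G=(M,E)$ has maximum degree $\Delta$, and $G[S]$ is the subgraph induced by $S\subseteq M$.

\paragraph{Valuation function.}
Each good $g$ has a value $v(g)\ge0$ common to all agents, and $v(S)=\sum_{g\in S}v(g)$. We put $\mu=v(M)/n$ and $\vm=\max_{g\in M}v(g)$.

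\paragraph{Allocation.}
A \emph{bundle} is an independent set of $G$, possibly empty. A \emph{family} $\cA$ is a tuple of pairwise disjoint bundles. We write $U(\cA)$ for their union and $v(\cA)$ for $v(U(\cA))$, and call $M\setminus U(\cA)$ the \emph{remainder} of $\cA$. An \emph{allocation} is a family of $n$ bundles.

\paragraph{Fairness and efficiency notions.}
An allocation is \emph{complete} if its remainder is empty, and \emph{maximal} if no good of the remainder can be added to any bundle. It is \emph{proportional up to $c$ goods} (PROP$c$) if each bundle reaches value $\mu$ after at most $c$ goods are added to it; the case $c=1$ is from~\cite{CFS}. It is \emph{envy-free up to $c$ goods} (EF$c$) if, for all $i$ and $j$, removing at most $c$ goods from $A_j$ brings its value to at most $v(A_i)$. The comparisons in these definitions are hypothetical and ignore conflicts.

When $n>\Delta$, a good has no neighbor in at least one of the $n$ bundles. Hence every allocation extends to a complete one, and maximality coincides with completeness. In particular, goods of value zero can be set aside and added at the end. After scaling, we may therefore assume in the proofs of Theorems~\ref{thm:lower} and~\ref{thm:main} that
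\begin{equation}\label{eq:norm}
0<v(g)\le1\qquad\text{for every }g\in M.
\end{equation}

\section{Proportionality}\label{sec:prop}

\subsection{Proof Strategy of Kierstead and Kostochka}

We first recall the argument of~\cite{KK08} informally. One tries to enlarge a small color class by shifting vertices along a chain of classes. If this is impossible, there is a set of classes in each of which every other vertex has a neighbor. The rest of the graph then has smaller degree, so it can be recolored by induction. A count produces an outside vertex with a single neighbor in one of those classes, and the two vertices are exchanged.

With values, both steps break. A shift along a chain changes the values of the intermediate bundles. An outside good may also have many neighbors in each bundle, so that an exchange leaves the receiving bundle poorer. Lemma~\ref{lem:rebalance} deals with the first problem. For the second, we take the obstructing set of bundles as small as possible and track only its \emph{total} value. Minimality then ensures that the damage done to an individual bundle can be repaired. The exchange may evict goods whose return would spoil the degree bound. We withhold them from the induction, which is affordable because this happens only in the last exchange.

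\subsection{Useful Definitions and Lemmata}

\begin{definition}
A nonempty family is \emph{blocking} if every good of its remainder has a neighbor in each of its bundles.
\end{definition}

For a subfamily $\cT$ of $\cA$, the remainder of $\cT$ includes the goods in the other bundles of $\cA$. The following is immediate from the definition.

\begin{lemma}\label{lem:degree}
Let $B$ be the remainder of a blocking family of $a$ bundles. Every good of $B$ has at most $\Delta-a$ neighbors in $B$. In particular, $B=\emptyset$ if $a>\Delta$.
\end{lemma}

The next lemma tries to raise all bundles to a threshold. If it fails, it returns a blocking subfamily whose bundles are all worth less than the threshold plus one.

\begin{lemma}\label{lem:rebalance}
Assume~\eqref{eq:norm}. Let $\cA=(A_1,\dots,A_a)$ be a family and let $t\in\mathbb{R}$. There is a sequence $\cA=\cA^{(0)},\dots,\cA^{(r)}$ of families of $a$ bundles with the following properties.
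\begin{enumerate}
\item[(i)] For $1\le \ell\le r$, the set $U(\cA^{(\ell)})$ consists of $U(\cA^{(\ell-1)})$ and at most one further good.
\item[(ii)] For all $i$ and $\ell$, we have $\min\{v(A_i),t\}\le v(A_i^{(\ell)})\le\max\{v(A_i),t+1\}$.
\item[(iii)] Either every bundle of $\cA^{(r)}$ has value at least $t$, or $\cA^{(r)}$ has a blocking subfamily that contains all its bundles of value less than $t$ and consists of bundles of value less than $t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a current family and a forest on some of its bundles. The \emph{roots} are the bundles of value less than $t$. The other nodes are distinct non-root bundles $Y_1,\dots,Y_q$. Each $Y_j$ has a \emph{parent}, which is a root or one of $Y_1,\dots,Y_{j-1}$, and an \emph{offer} $g_j\in Y_j$, such that
\begin{equation}\label{eq:forest}
g_j\text{ has no neighbor in the parent of }Y_j,\qquad\text{and}\qquad v(Y_j\setminus\{g_j\})<t.
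\end{equation}
Thus every bundle in the forest has value less than $t+1$. Initially $q=0$.

We stop if there is no root or if the bundles in the forest form a blocking family. In either case (iii) holds. Otherwise, there are a bundle $X$ in the forest and a good $g$, belonging to no bundle of the forest, that has no neighbor in $X$. We distinguish two cases.
\begin{itemize}
\item \textbf{The good $g$ lies in a bundle $Y$ with $v(Y\setminus\{g\})<t$.} Append $Y$ as $Y_{q+1}$, with parent $X$ and offer $g$.
\item \textbf{The good $g$ is unallocated, or its bundle is worth at least $t$ without it.} Move $g$ to $X$. As long as the bundle that has just received a good is some $Y_j$ that now satisfies $v(Y_j\setminus\{g_j\})\ge t$, move $g_j$ to the parent of $Y_j$. Let $Z$ be the last recipient. If $Z$ was a root, set $q=0$ and recompute the roots. If $Z=Y_j$, set $q=j$.
\end{itemize}
The sequence in the lemma records the family after each execution of the second case, so (i) holds.

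Consider one such execution. Each recipient is unchanged until it receives its good, so all bundles remain independent. Every bundle that gives away a good ends with value at least $t$. Every recipient ends with value less than $t+1$. Indeed, one that passes on its offer was worth less than $t$ without that offer, and has received one good. The last recipient is either a root that has received one good, or a bundle $Y_j$ that still satisfies $v(Y_j\setminus\{g_j\})<t$. This proves (ii), and shows that no new root appears. If $Z=Y_j$, then the roots and $Y_1,\dots,Y_{j-1}$ are unchanged, so~\eqref{eq:forest} holds for the shortened forest.

For termination, let $\rho$ be the number of roots and $\sigma$ their total value, and consider the \emph{signature}
\[
\bigl(-\rho,\ \sigma,\ v(Y_1),\dots,v(Y_q)\bigr).
\]
Order signatures lexicographically, a proper prefix being smaller. The first case extends the signature. In the second case, if $Z$ was a root, then either $\rho$ decreases, or $\rho$ is unchanged and $\sigma$ increases. If $Z=Y_j$, then $v(Y_j)$ increases and all earlier entries are unchanged. The signature therefore increases in every iteration, and it has finitely many possible values.
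\end{proof}

\subsection{Proof of Existence}

\begin{theorem}\label{thm:lower}
If $n>\Delta$, there is a complete allocation in which every bundle has value at least $\mu-2(1-1/n)\vm$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:prelim}, it suffices to prove the following statement under~\eqref{eq:norm}.
\begin{quote}
If $\Delta\le n-1$, $\tau>0$ and $v(M)\ge n\tau+2(n-1)$, then there is an allocation, not necessarily complete, in which every bundle has value at least $\tau$.
\end{quote}
We use induction on $n$. For $n=1$, the set $M$ is itself a suitable bundle. Let $n\ge2$.

Call a family of at most $n$ bundles \emph{tight} if it is blocking, all its bundles have value less than $\tau+1$, and at least one has value less than $\tau$. Apply Lemma~\ref{lem:rebalance} with $t=\tau$ to $n$ empty bundles. Either we are done, or we obtain a tight family. Choose a tight family $\cA$ with the smallest number $a$ of bundles and, subject to this, with the largest value $v(\cA)$.

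Let $B$ be the remainder of $\cA$, and let $b=n-a$. Since $v(\cA)<a\tau+(a-1)$, we have
\begin{equation}\label{eq:rich}
v(B)>b\tau+2(n-1)-(a-1)\ge b\tau.
\end{equation}
In particular $B\neq\emptyset$. By Lemma~\ref{lem:degree}, $b\ge1$ and $G[B]$ has maximum degree at most $b-1$.

\paragraph{Finding an exchange.}
Let $X$ be a bundle of $\cA$ with $v(X)<\tau$. Call $x\in X$ \emph{fixed} if it has a neighbor in each of the other $a-1$ bundles, and \emph{movable} otherwise. A fixed good has at most $(n-1)-(a-1)=b$ neighbors in $B$. A movable good has at most $n-1=a+b-1\le ab$ neighbors in $B$.

For $y\in B$, let $F_y$ and $L_y$ be the sets of its fixed and movable neighbors in $X$, respectively. Counting the contribution of each $x\in X$ and using~\eqref{eq:rich}, we get
\[
\sum_{y\in B}\Bigl(v(F_y)+\frac{v(L_y)}{a}\Bigr)\le b\,v(X)<v(B).
\]
Hence some $y\in B$ satisfies $v(F_y)+v(L_y)/a<v(y)$. Put $\gamma=v(y)-v(F_y)$. Then
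\begin{equation}\label{eq:gamma}
0<\gamma\le1,\qquad v(F_y)\le1-\gamma,\qquad v(L_y)<a\gamma.
\end{equation}

Form a new family $\cA'$ as follows. Make the goods of $F_y$ unallocated, move each good of $L_y$ to another bundle of $\cA$ in which it has no neighbor, and add $y$ to $X$. Since $L_y\subseteq X$ is independent, all bundles remain independent. Moreover, $v(\cA')=v(\cA)+\gamma$.

\paragraph{Repairing the bundles.}
Apply Lemma~\ref{lem:rebalance} to $\cA'$ with $t=\tau$, and let $\cA''$ be the last family. Suppose that $\cA''$ has a bundle of value less than $\tau$. By (iii), it has a tight subfamily, which must be all of $\cA''$ by the minimality of $a$. But (i) gives $v(\cA'')\ge v(\cA')>v(\cA)$, contrary to the choice of $\cA$. Hence all $a$ bundles of $\cA''$ have value at least $\tau$.

\paragraph{Applying induction.}
In $\cA'$, the bundle that replaced $X$ is worth less than $\tau+\gamma\le\tau+1$. Every other bundle is worth less than $\tau+1$ plus the value it received from $L_y$. By (ii), $v(\cA'')\le a(\tau+1)+v(L_y)$. With~\eqref{eq:gamma}, this gives
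\[
v\bigl(U(\cA'')\cup F_y\bigr)\le a(\tau+1)+a\gamma+(1-\gamma)\le a(\tau+2).
\]
Let $B'=M\setminus(U(\cA'')\cup F_y)$. Then $v(B')\ge b\tau+2(b-1)$. Every good of $U(\cA)$ lies in $F_y$ or is still allocated in $\cA''$, so $B'\subseteq B$. Thus $G[B']$ has maximum degree at most $b-1$. By induction, $B'$ contains $b$ disjoint bundles of value at least $\tau$. Together with $\cA''$, they form the required allocation.
\end{proof}

The theorem can be restated without reference to $\vm$.

\begin{corollary}\label{cor:prop}
If $n>\Delta$, a complete PROP2 allocation exists.
\end{corollary}

\begin{proof}
We may assume $m>2$. Let $T$ consist of the two most valuable goods, and let $v'$ agree with $v$ outside $T$ and vanish on $T$. Every good has $v'$-value at most $v(T)/2$. Theorem~\ref{thm:lower}, applied to $v'$, gives a complete allocation with
\[
v(A_i\cup T)=v'(A_i)+v(T)\ge\frac{v(M)-v(T)}{n}-\Bigl(1-\frac1n\Bigr)v(T)+v(T)=\mu
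\]
for every $i$.
\end{proof}

It also gives a guarantee for arbitrary graphs.

\begin{corollary}\label{cor:any}
For every graph and every $n$, there is a maximal allocation in which each bundle has value at least $v(M)/\max\{n,\Delta+1\}-2\vm$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $\max\{n,\Delta+1\}$ agents, keep $n$ of the bundles, and add goods to them until the allocation is maximal.
\end{proof}

\section{Envy}\label{sec:envy}

Theorem~\ref{thm:lower} does not prevent a single agent from collecting a surplus of order $n\vm$. It does imply that at most half of the agents can have an average surplus of $2\vm$ or more. In this section we isolate such a group, reduce its average surplus to below $2\vm$, and recurse on it.

\subsection{An Exchange Lemma}

When a blocking family has at least half of the bundles and is poorer than its remainder, there is an exchange that makes no bundle poorer.

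\begin{lemma}\label{lem:solo}
Assume~\eqref{eq:norm}. Let $a\ge b\ge1$ and $\Delta\le a+b-1$. Let $\cA$ be a blocking family of $a$ bundles whose remainder $B$ satisfies $v(B)/b>v(\cA)/a$. Then there are a bundle $X$ of $\cA$, a good $x\in X$ and a set $J\subseteq B$ such that $(X\setminus\{x\})\cup J$ is independent and
\[
v(x)<v(J)\le v(x)+1.
\]
\end{lemma}

\begin{proof}
For $y\in B$, let $d(y)$ be its degree in $G[B]$. By Lemma~\ref{lem:degree}, $d(y)+1\le b$. The good $y$ has at most $a+b-1-d(y)$ neighbors in $U(\cA)$, and at least one in each bundle. Hence at most $b-1-d(y)$ bundles contain two or more of its neighbors. The number $k(y)$ of bundles containing exactly one neighbor of $y$ therefore satisfies
\begin{equation}\label{eq:solo}
k(y)\ge a-b+\bigl(d(y)+1\bigr)\ge\frac ab\bigl(d(y)+1\bigr).
\end{equation}
The last inequality is equivalent to $(a-b)\bigl(1-(d(y)+1)/b\bigr)\ge0$.

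Build a maximal independent set $I$ of $G[B]$ greedily, in non-increasing order of value. Each good in $B\setminus I$ has a neighbor in $I$ that is at least as valuable, so
\[
\sum_{y\in I}v(y)\bigl(d(y)+1\bigr)\ge v(B).
\]
For $x\in U(\cA)$, let $I_x$ be the set of goods $y\in I$ whose only neighbor in the bundle of $x$ is $x$. By~\eqref{eq:solo},
\[
\sum_{x\in U(\cA)}v(I_x)=\sum_{y\in I}v(y)\,k(y)\ge\frac ab\,v(B)>\sum_{x\in U(\cA)}v(x).
\]
Thus $v(I_x)>v(x)$ for some $x$. Let $X$ be its bundle, and let $J$ be an inclusion-minimal subset of $I_x$ with $v(J)>v(x)$. Then $(X\setminus\{x\})\cup J$ is independent, and minimality gives $v(J)\le v(x)+1$.
\end{proof}

\subsection{Proof of the Two-Sided Bound}

\begin{theorem}\label{thm:main}
If $n>\Delta$, there is a complete allocation $(A_1,\dots,A_n)$ with $v(A_1)\ge\dots\ge v(A_n)$ such that, for every $j$,
\[
\mu-2\vm\ \le\ v(A_j)\ \le\ \mu+\Bigl(5+3\log_2\frac{n}{\max\{j,\,n-\Delta\}}\Bigr)\vm.
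\]
\end{theorem}

\begin{proof}
We may assume~\eqref{eq:norm} and $M\ne\emptyset$. Fix an integer $s\ge1$. We prove by induction on $n$ that if $\Delta\le n-s$, then there is a complete allocation in which all bundles have value at least $\mu-2$ and the $j$-th largest value is at most
\[
\mu+5+3\log_2\bigl(n/\max\{j,s\}\bigr).
\]
The theorem follows by taking $s$ to be $n$ minus the maximum degree of the original graph.

Put $t=\mu+2$. Call a family of $a<n$ bundles \emph{admissible} if it is blocking, each of its bundles has value in $[\mu-2,\,t+1]$, and its remainder has value at least $(n-a)t$.

Start with the allocation of Theorem~\ref{thm:lower} and apply Lemma~\ref{lem:rebalance} with threshold $t$. The resulting allocation is complete, and its bundles have value at least $\mu-2$. They cannot all have value at least $t$, so (iii) gives a blocking subfamily. If it contains all $n$ bundles, then every value is less than $\mu+3$ and we are done; this covers the case $n=1$. Otherwise, every bundle outside it has value at least $t$, so the subfamily is admissible.

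Choose an admissible family $\cA$ with the smallest number $a$ of bundles and, subject to this, with the largest value. Let $B$ be its remainder and let $b=n-a$. From
\[
n\mu=v(\cA)+v(B)\ge a(\mu-2)+b(\mu+2)
\]
we obtain $a\ge b$, that is, $b\le n/2$. We also have $v(B)/b>\mu>v(\cA)/a$. By Lemma~\ref{lem:degree}, the nonempty graph $G[B]$ has maximum degree at most $b-s$.

\paragraph{Reducing the remainder.}
Take $X$, $x$ and $J$ from Lemma~\ref{lem:solo}. Replace $X$ by $(X\setminus\{x\})\cup J$, leaving $x$ unallocated, and call the new family $\cA^{(0)}$. Then $v(\cA^{(0)})>v(\cA)$, and every bundle of $\cA^{(0)}$ has value in $[\mu-2,\,t+2]$.

Apply Lemma~\ref{lem:rebalance} with threshold $t$ to obtain $\cA^{(0)},\dots,\cA^{(r)}$. By (ii), all bundles in this sequence have value in $[\mu-2,\,t+2]$. Let $B^{(\ell)}=B\setminus U(\cA^{(\ell)})$. The remainder of $\cA^{(\ell)}$ consists of $B^{(\ell)}$ and possibly $x$.

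We claim that $v(B^{(r)})<bt$. Suppose not. Since $v(M)<nt$, some bundle of $\cA^{(r)}$ has value less than $t$. Let $\cT$ be the blocking subfamily given by (iii). Its bundles have value in $[\mu-2,\,t+1]$. Its remainder contains $B^{(r)}$ and $a-|\cT|$ bundles of value at least $t$, and so has value at least $(n-|\cT|)t$. Thus $\cT$ is admissible. The minimality of $a$ forces $\cT=\cA^{(r)}$, and then $v(\cT)\ge v(\cA^{(0)})>v(\cA)$ contradicts the choice of $\cA$. This proves the claim.

Let $\ell$ be the first index with $v(B^{(\ell)})<bt$. We have $v(B^{(0)})=v(B)-v(J)\ge bt-2$, and by (i) each later step removes value at most $1$. Hence $bt-2\le v(B^{(\ell)})<bt$, and the average $\mu'=v(B^{(\ell)})/b$ satisfies
\begin{equation}\label{eq:drift}
\mu\le\mu'<\mu+2.
\end{equation}

\paragraph{Applying induction.}
Since $B^{(\ell)}\subseteq B$, the graph $G[B^{(\ell)}]$ has maximum degree at most $b-s$. By induction, it can be partitioned into $b$ bundles of value at least $\mu'-2\ge\mu-2$ that satisfy the upper bounds for $b$ agents. Put
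\[
\beta_j=\mu+4+3\log_2\bigl(n/\max\{j,s\}\bigr).
\]
By~\eqref{eq:drift} and $b\le n/2$, for $j\le b$ the $j$-th largest value among these $b$ bundles is at most
\[
\mu'+5+3\log_2\bigl(b/\max\{j,s\}\bigr)\le\beta_j.
\]
Every bundle of $\cA^{(\ell)}$ has value at most $t+2=\mu+4\le\beta_j$. Thus, for every $j\le n$, at most $j-1$ of the $n$ bundles have value above $\beta_j$.

All goods except possibly $x$ are now allocated. If necessary, add $x$ to a bundle containing none of its neighbors. The $j$-th largest value is then at most $\beta_j+1$, as required.
\end{proof}

Let $c=\lceil7+3\log_2(n/(n-\Delta))\rceil$. Theorem~\ref{thm:main} bounds all envy by $c\,\vm$. We record two consequences in terms of numbers of goods. The first is the $c$-good version of a relaxation due to Barman and Krishnamurthy~\cite{BK19}, in which goods are added to the envious bundle and removed from the envied one.

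\begin{corollary}\label{cor:envy}
Let $n>\Delta$.
\begin{enumerate}
\item Let $T$ be the set of the $\min\{c,m\}$ most valuable goods. There is a complete allocation with $v(A_i\cup T)\ge v(A_j\setminus T)$ for all $i$ and $j$.
\item If every good of positive value is worth at least $\vm/\kappa$, then a complete EF$\lceil\kappa c\rceil$ allocation exists.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, let $v'$ agree with $v$ outside $T$ and vanish on $T$. Every good has $v'$-value at most $v(T)/c$. Theorem~\ref{thm:main} gives an allocation with $v'(A_j)-v'(A_i)\le v(T)$ for all $i,j$, which is the desired inequality. For the second part, apply Theorem~\ref{thm:main} to $v$. Removing the $\lceil\kappa c\rceil$ most valuable goods from a bundle (or all its goods, if it has fewer) either leaves value zero or lowers its value by at least $c\,\vm$.
\end{proof}

\subsection{Algorithm}

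\begin{theorem}
Let $n>\Delta$ and $0<\varepsilon\le1/2$. A complete allocation satisfying both bounds of Theorem~\ref{thm:main} up to an additional error of $\varepsilon\vm$ can be found with $(m/\varepsilon)^{O(n)}$ arithmetic operations.
\end{theorem}

\begin{proof}
Round every value down to a multiple of $\varepsilon\vm/m$. This lowers the value of each set, and also $\mu$, by at most $\varepsilon\vm$. It therefore suffices to solve the rounded instance, in which sets take at most $K=m^2/\varepsilon+1$ different values. The procedure of Lemma~\ref{lem:rebalance} then has $K^{O(n)}$ possible signatures, and each iteration takes polynomial time.

In the proofs of Theorems~\ref{thm:lower} and~\ref{thm:main}, the extremal choice of $\cA$ serves only to exclude a better tight or admissible family. We instead start from any such family and restart whenever the proof exhibits a better one. Each restart lowers $a$, or keeps $a$ and raises $v(\cA)$, so there are at most $nK$ restarts. Each of the two procedures calls itself at most once, with fewer agents, and the second also calls the first once. The bound follows.
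\end{proof}

\section{Negative Examples}

The condition $n>\Delta$ cannot be weakened, even for partial allocations. Let $G$ consist of $q$ disjoint copies of $K_{\Delta+1}$ with unit values. Every bundle has value at most $q=v(M)/(\Delta+1)$. For $n\le\Delta$, this falls short of $\mu$ by an amount that grows linearly in $q$. The example also shows that the main term in Corollary~\ref{cor:any} is best possible.

The error in Theorem~\ref{thm:lower} is at most twice the optimum. With $n-1$ goods of unit value and no conflicts, some agent receives $0=\mu-(1-1/n)\vm$.

Finally, the literal weighted analogue of the Hajnal--Szemer\'edi theorem, namely envy at most $\vm$, is false. We adapt the complete bipartite examples of~\cite{HH22,BV26}.

\begin{proposition}
For every odd $\Delta\ge3$ and $n=\Delta+1$, there is an instance in which every complete allocation has two bundles whose values differ by at least $\frac54\vm$.
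\end{proposition}

\begin{proof}
Take $K_{\Delta,\Delta}$ with sides $P$ and $Q$. Give the goods of $P$ value $1$ and those of $Q$ value $3/4$. Suppose that a complete allocation has all differences below $5/4$. Every bundle lies within one side. Since $|Q|$ is odd, some bundle consists of an odd number of goods of $Q$.
\begin{itemize}
\item If this number is at least $3$, every bundle has value greater than $9/4-5/4=1$, and so contains at least two goods. This is impossible, since there are only $2\Delta<2n$ goods.
\item If this number is $1$, every bundle has value less than $2$. The goods of $P$ then occupy $\Delta$ different bundles, so all of $Q$ lies in the remaining one. This is impossible, since $\Delta\ge3$.\qedhere
\end{itemize}
\end{proof}

\section{Chore Allocation}

Suppose that the items are chores and that $v(g)\ge0$ is the common cost of $g$. Theorem~\ref{thm:main} is two-sided, so it applies as stated. Whenever $n>\Delta$, all chores can be assigned so that each agent's cost lies between $\mu-2\vm$ and
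\[
\mu+\Bigl(5+3\log_2\frac{n}{n-\Delta}\Bigr)\vm.
\]
In scheduling terms, suppose that each job is incompatible with fewer than $n$ others. Then the optimal makespan on $n$ identical machines exceeds the average load by $O(\log n)$ times the length of the longest job. With $n\ge(1+\varepsilon)\Delta$ machines for a fixed $\varepsilon>0$, the excess is a constant multiple of that length.

\section{Conclusion}

The degree condition of the Hajnal--Szemer\'edi theorem suffices to balance arbitrary nonnegative values, with an additive error that does not depend on the number of goods. Several questions remain.
\begin{itemize}
\item \textbf{Sharp proportionality.} Can the factor $2$ in Theorem~\ref{thm:lower} be replaced by $1$? This would be optimal, would give PROP1, and would contain the Hajnal--Szemer\'edi theorem as its unit-value case.
\item \textbf{Constant envy.} Can the logarithm in Theorem~\ref{thm:main} be removed? Does a complete EF$c$ allocation exist for an absolute constant $c$ whenever $n>\Delta$? Corollary~\ref{cor:envy} gives removal-only guarantees just for values of bounded ratio.
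\item \textbf{Different valuations.} Do similar bounds hold when the agents have different additive valuations? Our induction requires all remaining agents to agree on the value of the remainder.
\item \textbf{Computation.} Our algorithm is polynomial only for fixed $n$. Is there one that is polynomial in both $n$ and $m$?
\item \textbf{Arbitrary graphs.} Our results do not settle the question of Igarashi et al.~\cite{IMY} whether uniform valuations admit a maximal EF1 allocation on every graph.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AFS}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3):24, 2012.

\bibitem{BK19}
S.~Barman and S.~K. Krishnamurthy.
On the proximity of markets with integral equilibria.
In \emph{Proceedings of AAAI}, 2019.

\bibitem{BV26}
S.~Barman and V.~Viswanathan.
Equitable colorings of vertex-weighted graphs.
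arXiv:2605.09320, 2026.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{Chiarelli}
N.~Chiarelli, M.~Krnc, M.~Milani\v{c}, U.~Pferschy, N.~Piva\v{c}, and J.~Schauer.
Fair allocation of indivisible items with conflict graphs.
\emph{Algorithmica}, 85(5):1459--1489, 2023.

\bibitem{CFS}
V.~Conitzer, R.~Freeman, and N.~Shah.
Fair public decision making.
In \emph{Proceedings of EC}, 2017.

\bibitem{DeBiasio}
L.~DeBiasio.
A shortcut to the Hajnal--Szemer\'edi theorem.
arXiv:2612.15724, 2026.

\bibitem{Equbal}
S.~Equbal, R.~Gurjar, A.~Igarashi, Y.~Kumar, P.~Manurangsi, S.~Nath, R.~Saxena, R.~Vaish, and H.~Yoneda.
Fair allocation under conflict constraints.
arXiv:2605.09930, 2026.

\bibitem{HS70}
A.~Hajnal and E.~Szemer\'edi.
Proof of a conjecture of P.~Erd\H{o}s.
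In \emph{Combinatorial Theory and Its Applications II}, pages 601--623. North-Holland, 1970.

\bibitem{Haviv}
I.~Haviv.
Fair allocation under conflict constraints via strong colorability.
arXiv:2607.01059, 2026.

\bibitem{Haxell}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs and Combinatorics}, 11:245--248, 1995.

\bibitem{HH22}
H.~Hummel and M.~L. Hetland.
Fair allocation of conflicting items.
\emph{Autonomous Agents and Multi-Agent Systems}, 36(1):8, 2022.

\bibitem{IMY}
A.~Igarashi, P.~Manurangsi, and H.~Yoneda.
Dividing conflicting items fairly.
In \emph{Proceedings of IJCAI}, 2025. arXiv:2506.14149.

\bibitem{KK08}
H.~A. Kierstead and A.~V. Kostochka.
A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring.
\emph{Combinatorics, Probability and Computing}, 17:265--270, 2008.

\bibitem{KKMS}
H.~A. Kierstead, A.~V. Kostochka, M.~Mydlarz, and E.~Szemer\'edi.
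A fast algorithm for equitable coloring.
\emph{Combinatorica}, 30(2):217--224, 2010.

\bibitem{Kumar}
Y.~Kumar, S.~Equbal, R.~Gurjar, S.~Nath, and R.~Vaish.
Fair scheduling of indivisible chores.
In \emph{Proceedings of AAMAS}, pages 2345--2347, 2024.

\bibitem{Lipton}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{Proceedings of EC}, pages 125--131, 2004.

\bibitem{MS26}
E.~Markakis and M.~Samaris.
Leveraging matchings in constrained fair division with a conflict graph.
arXiv:2606.13083, 2026.

\bibitem{PS08}
S.~Pemmaraju and A.~Srinivasan.
The randomized coloring procedure with symmetry-breaking.
In \emph{Proceedings of ICALP}, 2008.

\end{thebibliography}

\end{document}
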